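# The variance of a stationary lattice field in large balls: exact asymptotics and the critical exponent d/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari, Ghosh and Lebowitz gave the order of magnitude of the variance of a stationary field on $\mathbb Z^d$ summed over a large ball. They assumed that the structure function $S$ is bounded and regular at the origin. We prove an exact asymptotic formula with no regularity assumption, and replace boundedness by $S\in L^p$. For $d\ge7$ the formula holds for all $S\in L^p$ if and only if $p\ge d/3$. The threshold is also $d/3$ when $d=6$. The main step is a sharp $L^q$ estimate for the spherical Dirichlet kernel.

## 1. Introduction

Let $d\ge2$, $Q=[-\frac12,\frac12]^d$ and $e(x)=e^{2\pi ix}$. Let $(X_n)_{n\in\mathbb Z^d}$ be a real, weakly stationary field of positive variance, with
$$\operatorname{Cov}(X_n,X_0)=\int_Q e(n\cdot\xi)S(\xi)\,d\xi .$$
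We extend the structure function $S$ periodically to $\mathbb R^d$. Every even, nonnegative, nonzero $S\in L^1(Q)$ arises from a Gaussian field. We study
$$V(L)=\operatorname{Var}\sum_{|n|\le L}X_n=\int_Q D_L^2\,S,\qquad D_L(\xi)=\sum_{|n|\le L}e(n\cdot\xi).$$
The continuous counterparts of $D_L$ and $V(L)$ are
$$b_L(\xi)=\int_{|x|\le L}e(x\cdot\xi)\,dx=\frac{L^{d/2}J_{d/2}(2\pi L|\xi|)}{|\xi|^{d/2}},\qquad I(L)=\int_{\mathbb R^d}b_L^2\,S .$$

### Previous results

The main theorem of Adhikari, Ghosh and Lebowitz [1, Theorem 1] assumes that $S$ is bounded and *regular at the origin*. Regularity means that near $0$ the function $S$ is comparable to some $A$ for which $r^{-2}\int_{|\omega|=1}A(r\omega)\,d\omega$ is monotone in $r$. The conclusion is
$$V(L)\asymp F(L):=\int_Q k_LS,\qquad k_L(\xi)=\min\big(L^{2d},\,L^{d-1}|\xi|^{-d-1}\big).\tag{1.1}$$

For random measures on $\mathbb R^d$ the variance is exactly a Bessel integral, and more is known (see the survey [11]).

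- There are surface-order lower bounds on average over the radius, due to Beck and to Björklund and Byléhn [3].
- Krishnapur and Yogeshwaran [9] obtain exact surface-order asymptotics when the correlations are integrable with a finite first moment.
- Antezana, Levi, Marzo and Ortega-Cerdà [2] obtain exact asymptotics for bounded isotropic structure functions with a power law at the origin.

On the lattice, Deligiannidis and Utev [6] characterize regular variation of the variance for $d=1$. Lahiri and Robinson [12] treat linear fields under hypotheses on the coefficients, and find edge effects for $d>1$.

The difficulty on the lattice is that, away from the origin, $D_L-b_L$ is not small compared with $b_L$. The proof in [1] computes with $b_L$ in place of $D_L$ and does not address this difference. We show that it determines how singular $S$ may be.

### New results

Call $p$ *admissible* if
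$$p>d\quad(d=2,3,4),\qquad p>2\quad(d=5,6),\qquad p\ge d/3\quad(d\ge7).$$

**Theorem 1.** If $S\in L^p(Q)$ for an admissible $p$, then, as $L\to\infty$ through all real values,
$$\sqrt{V(L)}=\sqrt{I(L)}+o\big(L^{(d-1)/2}\big)\qquad\text{and}\qquad V(L)/I(L)\to1 .$$

**Theorem 2.** For $d\ge4$ there is a structure function that vanishes near the origin and lies in $L^p(Q)$ for every $p<d/3$, such that
$$I(L)\asymp F(L)\asymp L^{d-1},\qquad \limsup_{L\to\infty}\frac{V(L)}{L^{d-1}\log L}>0 .$$

Thus the range in Theorem 1 is optimal for $d\ge7$. For $d=6$ it is optimal except possibly at the endpoint. We do not determine the optimal range for $2\le d\le5$.

Theorem 1 also shows exactly when (1.1) holds. Let $\zeta(x)$ be the distance from $2\pi x$ to the set of positive zeros of $J_{d/2}$. Let $\nu_L$ be the probability measure $k_LS\,d\xi/F(L)$ on $Q$.

**Corollary 3.** Assume $S\in L^p(Q)$ for an admissible $p$.

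(a) We have
$$\lim_{L\to\infty}\frac{V(L)}{L^{d-1}}=\frac1{2\pi^2}\int_{\mathbb R^d}\frac{S(\xi)}{|\xi|^{d+1}}\,d\xi\in(0,\infty].$$

(b) For large $L$, with constants depending only on $d$,
$$V(L)\asymp F(L)\int\zeta(L|\xi|)^2\,d\nu_L(\xi).$$
Hence (1.1) holds if and only if there is $\eta>0$ with $\nu_L\{\zeta(L|\xi|)\ge\eta\}\ge\eta$ for all large $L$.

(c) Regularity at the origin implies (1.1). Without it, (1.1) can fail even when the covariances are absolutely summable.

(d) For large $R$ and all $\eta>0$, the set $\{L\in[R,2R]:V(L)<\eta F(L)\}$ has measure $O(\sqrt\eta\,R)$.

The main work is the following estimate, in which $\|\cdot\|_q$ is the norm of $L^q(Q)$.

**Theorem 4.** For $L\ge1$ we have $\|D_L-b_L\|_q\lesssim L^{(d-1)/2}$ in each of the following cases:

1. $d\ge2$ and $2\le q<2d/(d-1)$;
2. $d=5,6$ and $2\le q<4$;
3. $d\ge7$ and $2\le q\le 2d/(d-3)$.

For $d\ge4$ the estimate fails when $q>2d/(d-3)$.

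Case 1 follows from standard smoothing and interpolation. To my knowledge, cases 2 and 3 are new. Pointwise bounds for $D_L-b_L$ are studied in [10], and $L^q$ bounds for kernels of planar annuli in [7].

For comparison, consider a related but different function, the lattice point discrepancy of a translated ball. There the analogous bound is known for $q<2d/(d-1)$ [4]. For $d\ge4$, after averaging over the radius, it holds for $q<(2d-4)/(d-3)$ and fails for $q>2d/(d-3)$ [5]. Theorem 4 involves no averaging over the radius.

Our proof starts from the theta-function form of the circle method, as in [13]. It uses Weyl differencing with the geometry of numbers, following Davenport and Götze [8]. The new ingredient is a set of tail bounds for a correlation of four theta functions, taken after an explicitly summable term has been subtracted.

**Conventions.** The radius $L$ is large, and $\langle x\rangle$ is the distance from $x$ to $\mathbb Z$. Constants in kernel estimates depend only on $d$ and $q$. Besides Bessel asymptotics, Gauss sums and van der Corput's derivative tests, we use three classical facts.

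- **(F1)** (Landau.) The number of $n\in\mathbb Z^d$ with $|n|\le L$ differs from the volume of the ball by $O(L^{d(d-1)/(d+1)})$.
- **(F2)** Let $r_d(N)=\#\{n\in\mathbb Z^d:|n|^2=N\}$, where $N\ge1$. Then $r_d(N)\lesssim N^{d/2-1}$ for $d\ge5$, and $r_d(N)\gtrsim N^{d/2-1}$ for $d\ge4$ and odd $N$.
- **(F3)** A lattice in Euclidean 3-space with successive minima $\mu_1\le\mu_2\le\mu_3$ has covolume at most $\mu_1\mu_2\mu_3$. It has $O(\prod_j(1+\mu_j^{-1}))$ points in any unit ball.

## 2. Small exponents and the variance formula

### Proof of Theorem 4, case 1

Fix a real, even, smooth $\varphi$ supported in the unit ball, with $\hat\varphi(\xi)=1+O(|\xi|^d)$. Put $\varphi_R=R^d\varphi(R\,\cdot)$. Poisson summation gives
$$D_{L,R}(\xi):=\sum_n(\mathbf 1_{|x|\le L}*\varphi_R)(n)\,e(n\cdot\xi)=\sum_m b_L(\xi+m)\,\hat\varphi\Big(\frac{\xi+m}R\Big).$$

Let $1\le R\lesssim R_*:=L^{(d-1)/(d+1)}$. The Fourier coefficients of $D_L-D_{L,R}$ are bounded and supported where $||n|-L|\le1/R$. By (F1),
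$$\|D_L-D_{L,R}\|_2^2+\|D_L-D_{L,R}\|_\infty\lesssim L^{d-1}/R.\tag{2.1}$$
Since $|b_L(\xi)|\lesssim L^{(d-1)/2}|\xi|^{-(d+1)/2}$, we also have
$$\|D_{L,R}-b_L\|_\infty\lesssim(LR)^{(d-1)/2}.$$

Thus $D_{L,2R}-D_{L,R}$ has $L^2$ norm $O(L^{(d-1)/2}R^{-1/2})$ and $L^\infty$ norm $O((LR)^{(d-1)/2})$. By (2.1), the same bounds hold for $D_L-D_{L,R}$ when $R\asymp R_*$. These functions therefore have $L^q$ norm
$$O\big(L^{(d-1)/2}R^{(d-1)/2-d/q}\big).$$
The exponent of $R$ is negative for $q<2d/(d-1)$. Sum over dyadic $R$ and add $D_{L,1}-b_L$. ∎

### Proof of Theorem 1, assuming Theorem 4

We may assume $p<\infty$. Admissibility means that $q=2p/(p-1)$ is covered by Theorem 4. Put
$$\beta_L=L^{-(d-1)/2}b_L,\qquad E_L=L^{-(d-1)/2}(D_L-b_L),$$
$$\Psi(\xi)=\frac1{2\pi^2|\xi|^{d+1}},\qquad \Psi_*(\xi)=\sum_{m\ne0}\Psi(\xi+m).$$
Then $\beta_L^2\lesssim\Psi$ everywhere, and $\Psi_*\asymp1$ on $Q$. The Bessel asymptotics read
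$$\beta_L(\xi)=\frac{\cos\big(2\pi L|\xi|-(d+1)\pi/4\big)+O\big(1/(L|\xi|)\big)}{\pi|\xi|^{(d+1)/2}} .$$

The phases $|\xi+m|+|\xi+m'|$, and $|\xi+m|-|\xi+m'|$ for $m\ne m'$, have nonzero gradient outside a line. As $d\ge2$, they push absolutely continuous measures forward to absolutely continuous measures. The Riemann–Lebesgue lemma gives
$$\int_Q\beta_L(\xi+m)\beta_L(\xi+m')f(\xi)\,d\xi\longrightarrow\mathbf 1_{m=m'}\int_Q\Psi(\xi+m)f(\xi)\,d\xi.\tag{2.2}$$
This holds for $f\in L^1(Q)$, provided $f$ vanishes near $0$ when $m=0$ or $m'=0$. In particular, with $a_L=\int_Q\beta_L^2S$,
$$L^{1-d}I(L)=a_L+\int_Q\Psi_*S+o(1),\qquad a_L\to\int_Q\Psi S\in(0,\infty].\tag{2.3}$$
For the last limit, apply (2.2) outside a small ball and use $0\le\beta_L^2\lesssim\Psi$ inside it. Note that (2.3) needs only $S\in L^1$.

For fixed $R$ and large $L$, (2.1) gives
$$E_L(\xi)=\sum_{m\neq0}\hat\varphi\Big(\frac{\xi+m}R\Big)\beta_L(\xi+m)+O_{L^2(Q)}(R^{-1/2}).$$
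The series converges uniformly in $L$ and $\xi\in Q$. Apply (2.2) and then let $R\to\infty$. For bounded $f$ and fixed $\eta>0$ we get
$$\int_QE_L^2f\to\int_Q\Psi_*f,\qquad\int_{Q\cap\{|\xi|>\eta\}}\beta_LE_Lf\to0.\tag{2.4}$$
By Theorem 4 and Hölder's inequality, both functionals of $f$ are bounded on $L^p(Q)$ uniformly in $L$. So (2.4) extends to all $f\in L^p(Q)$ by density.

Now Cauchy–Schwarz and (2.4) give
$$\Big|\int_Q\beta_LE_LS\Big|\le o(1)+a_L^{1/2}\Big(\int_{|\xi|\le\eta}\Psi_*S+o(1)\Big)^{1/2}.$$
Since $\eta$ is arbitrary, the left side is $o(1+a_L^{1/2})$. Expanding $L^{1-d}V(L)=\int_Q(\beta_L+E_L)^2S$, we obtain
$$V(L)-I(L)=o\big(L^{d-1}(1+a_L^{1/2})\big).$$
By (2.3), $I(L)\gtrsim_S L^{d-1}(1+a_L)$. Both assertions follow. ∎

## 3. Consequences and sharpness

### Proof of Corollary 3

**(a)** Combine Theorem 1 with (2.3).

**(b)** Since $\Psi_*\lesssim\Psi$ on $Q$, (2.3) gives $V(L)\asymp\int_Qb_L^2S$ for large $L$. The positive zeros of $J_{d/2}$ are simple. Together with the asymptotics of $J_{d/2}$ and $J_{d/2}'$, this gives $b_L(\xi)^2\asymp k_L(\xi)\zeta(L|\xi|)^2$. The criterion follows because $\zeta$ is bounded on $[0,\infty)$.

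**(c)** If $\int_Q\Psi S<\infty$, then $F(L)\asymp L^{d-1}\asymp V(L)$. So suppose this integral diverges. Then $\nu_L$ concentrates at the origin.

If $S$ is regular, the radial marginal of $S\,d\xi$ near $0$ is comparable to $r^{d+1}a(r)\,dr$ with $a$ monotone. Divergence forces $a$ to be nonincreasing. Fix a small $\eta$. Near the origin, each shell on which $\zeta(L|\xi|)<\eta$ then has $\nu_L$-mass at most a constant times that of the adjacent inner shell of the same width. These inner shells are disjoint, and $\zeta(L|\xi|)\ge\eta$ on them. So the criterion in (b) holds.

For the counterexample, choose nonzero smooth radial functions $0\le\chi_j\le1$ supported in $\{||\xi|-1|\le1/j\}$, for $j\ge2$. Let $z_1$ be the first positive zero of $J_{d/2}$. For radii $\rho_j\downarrow0$ put
$$S(\xi)=\sum_{j\ge2}\rho_j^{1/2}\chi_j(\xi/\rho_j)\quad(\xi\in Q),\qquad L_j=\frac{z_1}{2\pi\rho_j}.$$
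The Fourier coefficients of the $j$th term have $\ell^1$ norm at most $C_j\rho_j^{1/2}$. That term contributes at least $c_jL_j^{d-1/2}$ to $F(L_j)$. Here $c_j,C_j>0$ depend only on $\chi_j$.

The earlier terms contribute at most $C(\rho_2,\dots,\rho_{j-1})L_j^{d-1}$. The later terms contribute $O(L_j^{2d}\sum_{i>j}\rho_i^d)$. If $\rho_j$ decreases fast enough, the covariances are absolutely summable and $\nu_{L_j}$ gives mass $1-o(1)$ to the $j$th shell. On that shell $\zeta(L_j|\xi|)\le z_1/j$. By (b), $V(L_j)/F(L_j)\to0$.

**(d)** For every $\xi$ and $\varepsilon>0$, the set $\{L\in[R,2R]:\zeta(L|\xi|)<\varepsilon\}$ has measure $O(\varepsilon R)$. Also $\nu_L\asymp\nu_R$ for $L\in[R,2R]$. By Fubini's theorem and Markov's inequality, $\nu_L\{\zeta(L|\xi|)<\varepsilon\}\le\frac12$ outside a set of radii of measure $O(\varepsilon R)$. For the remaining radii, (b) gives $V(L)\gtrsim\varepsilon^2F(L)$. Take $\varepsilon=C\sqrt\eta$. ∎

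### Proof of Theorem 2

Let $\xi_0=(\frac12,\dots,\frac12)$, and let $\rho$ be the distance from $\xi$ to $\xi_0+\mathbb Z^d$. Put
$$S(\xi)=\rho^{-3}\log(1/\rho)\,\mathbf 1_{\rho<1/4}.$$
This function is even, vanishes near $0$, and lies in $L^p(Q)$ for all $p<d/3$. By (2.3), $I(L)\asymp F(L)\asymp L^{d-1}$.

Let $N$ be odd and $L=\sqrt N$. If $|n|^2=N$, then $e(n\cdot\xi_0)=-1$. Hence
$$\Big|\sum_{|n|^2=N}e(n\cdot\xi)\Big|\ge \tfrac12r_d(N)\qquad\text{for }\rho\le\frac1{8L}.$$
By (F2),
$$2V(\sqrt N)+2V(\sqrt{N-1})\ge\operatorname{Var}\sum_{|n|^2=N}X_n\gtrsim L^{2d-4}\cdot L^{3-d}\log L=L^{d-1}\log L .\qquad∎$$

This also proves the last assertion of Theorem 4. Indeed, the estimate for some $q>2d/(d-3)$ would give $V(L)\lesssim L^{d-1}$ for this $S$, by Hölder's inequality.

## 4. Reduction to integrals of theta functions

It remains to prove cases 2 and 3 of Theorem 4. From now on $d\ge5$ and $q_*=2d/(d-3)$. Fix $q\in[2,4)$ if $d\le6$, and $q=q_*$ if $d\ge7$. In all cases $q<4$ and $q\le q_*$.

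Replacing $L^2$ by $\lfloor L^2\rfloor+\frac12$ leaves $D_L$ unchanged and moves $L$ by $O(1/L)$. We have
$$|\partial_Lb_L(\xi)|\lesssim L^{d-1}(1+L|\xi|)^{-(d-1)/2}.$$
So $b_L$ changes in $L^{q_*}$ by $O(L^{d-2-d/q_*})=O(L^{(d-1)/2})$. We may therefore assume $L^2\in\mathbb Z+\frac12$.

For real $t$ put $z=t+iL^{-2}$ and
$$\gamma_t(x)=(-iz)^{-1/2}e^{-\pi ix^2/z},\qquad\theta_t(x)=\sum_{n\in\mathbb Z}e^{\pi izn^2}e(nx)=\sum_{m\in\mathbb Z}\gamma_t(x+m).$$
Let $\Gamma_t(\xi)=\prod_j\gamma_t(\xi_j)$ and $\Theta_t(\xi)=\prod_j\theta_t(\xi_j)$. Define
$$w(t)=\frac12\sum_{k\in\mathbb Z,\ k<L^2}e^{-\pi ikz}=\frac{ie^{-\pi iL^2z}}{4\sin(\pi z/2)},\qquad w_0(t)=\frac{ie^{-\pi iL^2z}}{2\pi z}.$$
Then
$$D_L=\int_{-1}^1w(t)\Theta_t\,dt,\qquad b_L=\int_{\mathbb R}w_0(t)\Gamma_t\,dt.\tag{4.1}$$
The first identity is orthogonality. The second is Fourier inversion applied to $\int_0^\infty b_{\sqrt y}\,e^{\pi izy}dy=\Gamma_t/(-\pi iz)$.

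We have $|w_0|\lesssim1/|z|$, and $w-w_0=O(1)$ on $[-1,1]$. Replacing $t$ by $-t$ conjugates all these functions.

For $T\ge10L^{-2}$ put $M=LT$ and $G_T=\int_T^{2T}w_0(t)\Gamma_t\,dt$. We claim that
$$|G_T(\xi)|\lesssim L^{(d-1)/2}M^{-(d+1)/2}e^{-c|\xi|^2/M^2}\qquad(\xi\in\mathbb R^d).\tag{4.2}$$
The integrand has phase $-\pi\phi(t)$, where $\phi=L^2t+|\xi|^2\operatorname{Re}(1/z)$ and $\phi''\asymp|\xi|^2T^{-3}$. Its amplitude has supremum and total variation $O(T^{-1-d/2}e^{-c|\xi|^2/M^2})$. If $|\xi|>M/2$, the second derivative test supplies the factor $T^{3/2}/M$. Otherwise $\phi'\ge\frac34L^2$, and the first derivative test supplies the factor $L^{-2}\le T^{3/2}/M$. This proves (4.2).

**Proposition 5.** Let $10\le M\le2L$ and $T=M/L$. Let $f$ be measurable on $[T,2T]$ with $|f|\lesssim1/T$. If $M\le L^{1/(d+1)}$, assume also that $f=w_0$. Then
$$K_f:=L^{-(d-1)/2}\int_T^{2T}f(t)\Theta_t\,dt$$
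satisfies $\|K_f\|_q\lesssim M^{-c}+(M/L)^c$ for some $c=c(d,q)>0$.

*Deduction of Theorem 4.* Let $t_0$ be a power of $2$ with $10\le Lt_0<20$. By (4.1),
$$\begin{aligned}D_L-b_L={}&\sum_{m\ne0}\int_{|t|\le t_0}w_0\,\Gamma_t(\cdot+m)\,dt-\int_{|t|>t_0}w_0\Gamma_t\,dt\\&+\int_{t_0<|t|\le1}w_0\Theta_t\,dt+\int_{-1}^1(w-w_0)\Theta_t\,dt.\end{aligned}$$
The first two terms are $O(L^{(d-1)/2})$ uniformly on $Q$, by summing (4.2) over dyadic $T$. In the first term we use $|\xi+m|\ge\frac12$, and the leftover range $|t|\le20L^{-2}$ contributes $O(L^de^{-cL^2})$.

For the third term, sum Proposition 5 over dyadic $T$. For the fourth, use the 2-periodicity of $\Theta_t$ to move the integral to $[2,4]$, and apply Proposition 5 with $M=2L$. ∎

## 5. A correlation of four theta functions

Fix $M$ and $T$ as in Proposition 5. Let $t_1,\dots,t_4$ be independent and uniform on $[T,2T]$, and put $s=(t_1,t_2,-t_3,-t_4)$. Define
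$$h=L^{-2}\int_0^1\prod_{j=1}^4\theta_{s_j}(x)\,dx,\qquad h_0=L^{-2}\int_{\mathbb R}\prod_{j=1}^4\gamma_{s_j}(x)\,dx,\qquad h_1=h-h_0.$$
Since $\Theta_t$ is a product over coordinates,
$$\|K_f\|_4^4=L^2\,\mathbb E[\Phi\,h^d],\qquad\Phi=T^4f(t_1)f(t_2)\overline{f(t_3)f(t_4)}=O(1).\tag{5.1}$$

We will use the following elementary bound, valid for integers $k\ne0$, real $\alpha$ and $\eta>0$:
$$\mathbb P\big(\langle kt_j-\alpha\rangle\le\eta\big)\lesssim\eta\Big(1+\frac1{T|k|}\Big).\tag{5.2}$$

**Lemma 6.** We have
$$|h_1|\lesssim M,\qquad\mathbb E|h_0|^d\lesssim L^{-1}M^{-d-1},\qquad\mathbb E\big[|h_0|^{d-1}|h_1|\big]\lesssim L^{-2}.$$
Moreover, there is a constant $C_0\ge1$ such that, for $\kappa\ge C_0(M^3/L)^{1/2}$,
$$\mathbb P(|h_1|>\kappa)\lesssim L^{-2}\kappa^{-4}\,\mathbf 1_{\kappa\le C_0}+M^3L^{-3}\kappa^{-6}.\tag{5.3}$$

*Proof.* **Step 1: unfolding.** Write $i/(s_j+iL^{-2})=\rho_j+i\tau_j$. Then $\rho_j\asymp M^{-2}$. The variables $\omega_j=T\tau_j$ are independent, have bounded densities, and satisfy $|\omega_j|\asymp1$. Put
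$$\rho=\sum_{j=1}^4\rho_j,\qquad\sigma=\sum_{j=1}^4\tau_j,\qquad Y=1+M^2|\sigma|=1+LM\Big|\sum_{j=1}^4\omega_j\Big|,$$
and let $\omega=(\omega_1,\omega_2,\omega_3)$. Unfolding the integral gives
$$h=\sum_{m\in\mathbb Z^3}h^{(m)},\qquad h^{(m)}=L^{-2}\int_{\mathbb R}\prod_{j=1}^4\gamma_{s_j}(x+m_j)\,dx,$$
where $m_4=0$. Note that $h^{(0)}=h_0$.

Let $\bar m=\rho^{-1}\sum_j\rho_jm_j$. Translating $x$ by $\bar m$ and evaluating the Gaussian integral gives
$$|h^{(m)}|\asymp\frac{M^{-2}}{|\rho+i\sigma|^{1/2}}\exp\Big(-\pi\sum_j\rho_j(m_j-\bar m)^2-\frac{\pi\rho\,\big(\sum_j\tau_jm_j-\sigma\bar m\big)^2}{|\rho+i\sigma|^2}\Big).$$
Here $|\rho+i\sigma|\asymp Y/M^2$. Since $m_4=0$, we have $\sum_j\rho_j(m_j-\bar m)^2\asymp|m|^2/M^2$. Also $(M/Y)|\sigma\bar m|\le|m|/M$. Hence
$$|h^{(m)}|\lesssim M^{-1}Y^{-1/2}\exp\Big(-c\,\frac{|m|^2}{M^2}-c\,\frac{L^2(\omega\cdot m)^2}{Y^2}\Big).$$

**Step 2: the two moments.** Let $y$ be dyadic with $1\le y\lesssim LM$, and put $\delta=y/(LM)$. Conditionally on $\omega$, the event $A_y=\{y\le Y<2y\}$ has probability $O(\delta)$. Define
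$$|m|_*^2=M^{-2}\big(|m|^2+\delta^{-2}(\omega\cdot m)^2\big),\qquad\Sigma_y=\sum_{m\ne0}e^{-c|m|_*^2}.$$
These depend only on $y$ and $\omega$. On $A_y$,
$$|h_0|\lesssim M^{-1}y^{-1/2},\qquad|h_1|\lesssim M^{-1}y^{-1/2}\Sigma_y.$$
Furthermore,
$$\mathbb E\Sigma_y\lesssim\sum_{m\ne0}e^{-c|m|^2/M^2}\frac{\delta M}{|m|}\lesssim\delta M^3.$$
The two expectations in the lemma are therefore bounded by constant multiples of
$$\sum_y\delta M^{-d}y^{-d/2}\lesssim L^{-1}M^{-d-1}\qquad\text{and}\qquad\sum_y\delta^2M^{3-d}y^{-d/2}\lesssim L^{-2}.$$
The last step uses $d\ge5$.

**Step 3: the tail.** Let $\mu_j\ge1/M$ be the successive minima of $\mathbb Z^3$ in the Euclidean norm $|\cdot|_*$. The covolume in this norm is $\gtrsim(\delta M^3)^{-1}$. By (F3),
$$\Sigma_y\lesssim\mu_1^{-1}+(\mu_1\mu_2)^{-1}+\delta M^3.$$
(If $\mu_1>1$, use $\Sigma_y\lesssim e^{-c\mu_1^2/2}$.) The last term contributes
$$O(My^{1/2}/L)=O\big((M^3/L)^{1/2}\big)$$
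to the bound for $|h_1|$. In particular $|h_1|\lesssim M$.

Let $\kappa\ge C_0(M^3/L)^{1/2}$ with $C_0$ large, and put $R=C\kappa^{-1}y^{-1/2}$ for a suitable constant $C$. On $A_y$, the inequality $|h_1|>\kappa$ forces $\mu_1\le R/M$ or $\mu_1\mu_2\le R/M$.

In the first case there is $m\in\mathbb Z^3$ with $0<|m|\le R$ and $|\omega\cdot m|\le\delta R$. This requires $R\ge1$. Its probability is
$$\lesssim\sum_{0<|m|\le R}\frac{\delta R}{|m|}\lesssim\delta R^3.$$

In the second case, take independent $m,m'$ realizing $\mu_1,\mu_2$, and let $k=m\times m'\in\mathbb Z^3$. Then $0<|k|\le MR$ and
$$|\omega\times k|=|(\omega\cdot m')m-(\omega\cdot m)m'|\le2\delta MR.$$
This requires $MR\ge1$. Its probability is
$$\lesssim\sum_{0<|k|\le MR}\Big(\frac{\delta MR}{|k|}\Big)^2\lesssim\delta^2(MR)^3.$$

Multiplying by the conditional probability of $A_y$ and summing gives
$$\mathbb P(|h_1|>\kappa)\lesssim\frac1{L^2M^2\kappa^3}\sum_{1\le y\lesssim\kappa^{-2}}y^{1/2}+\frac1{L^3\kappa^3}\sum_{1\le y\lesssim M^2\kappa^{-2}}y^{3/2}.$$
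Both sums are dyadic, and the first is empty when $\kappa>C_0$. This proves (5.3). ∎

The next lemma covers smaller values of $\kappa$.

**Lemma 7.** If $0<\kappa\le\min\big(1,\,C_0(M^3/L)^{1/2}\big)$, then
$$\mathbb P(|h|>\kappa)\lesssim L^{-2}\kappa^{-4}\log^3L.$$

*Proof.* Let $\mathcal H=\{x\in\mathbb R^4:\sum x_j=0\}$, let $\Pi$ be the orthogonal projection onto $\mathcal H$, and let $\Lambda=\mathbb Z^4\cap\mathcal H$. The dual lattice of $\Lambda$ is $\Pi\mathbb Z^4$. We have
$$L^2h=\sum_{n\in\Lambda}\exp\Big(\pi i\sum_js_jn_j^2-\pi|n|^2/L^2\Big).$$
Write $su=(s_ju_j)_{j}$. Taking the squared modulus and applying Poisson summation to the inner sum gives
$$L^4|h|^2=\sum_{u\in\Lambda}e^{-\pi|u|^2/(2L^2)}\sum_{x\in\Lambda+u/2}e(su\cdot x)\,e^{-2\pi|x|^2/L^2}\lesssim L^3\sum_{g\in\mathcal G}e^{-\pi|g|^2/2}.$$
Here $\mathcal G$ is the lattice
$$\mathcal G=\big\{\big(u/L,\ L\,\Pi(su-v)\big):u\in\Lambda,\ v\in\mathbb Z^4\big\}\subset\mathcal H\times\mathcal H.$$

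On $\mathcal G$, the standard symplectic form of $\mathcal H\times\mathcal H$ takes the integer values $u'\cdot v-u\cdot v'$. So the vectors of $\mathcal G$ of length less than $1$ span an isotropic subspace, which has dimension at most $3$. Let $\mu$ be the length of a shortest nonzero vector of $\mathcal G$. By packing, every open ball of radius $\frac12$ contains $O(1+\mu^{-3})$ points of $\mathcal G$. Therefore
$$L|h|^2\lesssim1+\mu^{-3}.$$

The lemma is trivial if $L\kappa^2$ is bounded by a constant. Otherwise $|h|>\kappa$ forces $\mu\le1/B$, where $B\asymp(L\kappa^2)^{1/3}$ and $B\ge10$. The hypothesis on $\kappa$ gives $B\lesssim M$ and $B^3\lesssim L$.

Put $U=L/B$ and $\eta=2/(LB)$, so that $1/T\lesssim U$. A nonzero vector of $\mathcal G$ of length at most $1/B$ yields $u\in\Lambda$ with
$$0<|u|\le U,\qquad\langle s_iu_i-s_ju_j\rangle\le\eta\quad\text{for all }i,j.$$

Suppose first that three coordinates of $u$ are nonzero. They determine the fourth. Condition on the variable $t_i$ with the fourth index and apply (5.2) to the other three. The total probability for such $u$ is
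$$\lesssim\eta^3\big(U+T^{-1}\log L\big)^3\lesssim B^{-6}\log^3L.$$

Otherwise $u$ has exactly two nonzero coordinates, $u_i=-u_j=k$, and $\langle kt_i\rangle,\langle kt_j\rangle\le\eta$. Since $|k|t_i\ge10/L>\eta$, this requires $T|k|\gtrsim1$. By (5.2), the total probability for such $u$ is
$$\lesssim U\eta^2\lesssim L^{-1}B^{-3}\lesssim B^{-6}.$$
Finally, $B^{-6}\asymp L^{-2}\kappa^{-4}$. ∎

Put $W=\min(|h|,|h_1|)$. In the range of (5.3), its right side is $O(L^{-2}\kappa^{-4})$. Integrating the two tail bounds against $\kappa^{d-1}d\kappa$ on $(0,1)$, and using $d\ge5$, we get
$$L^2\,\mathbb E\min(W,1)^d\lesssim1+\min(1,M^3/L)^{1/2}\log^3L\lesssim\log^3M.\tag{5.4}$$
For the last inequality, treat $M\le L^{1/4}$ and $M>L^{1/4}$ separately.

We also need to control large values of $h$ when $M$ is large. We do this by sorting $t$ according to the quality of its rational approximations.

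**Lemma 8.** The interval $[T,2T]$ can be partitioned into sets $\mathfrak M_\lambda$, indexed by dyadic $\lambda$ with $\frac12\le\lambda\lesssim M$, such that $\mathbb P(t_1\in\mathfrak M_\lambda)\lesssim\lambda^{-2}$. On the event $\Omega_\lambda=\{t_1,\dots,t_4\in\mathfrak M_\lambda\}$ we have $|h|\lesssim\lambda$. For all $\kappa$ above a fixed constant,
$$\mathbb P(\Omega_\lambda,\ |h|>\kappa)\lesssim\lambda L^{-3}\kappa^{-6}.$$

*Proof.* The planar lattice $\{(r/L,\,L(rt-a)):r,a\in\mathbb Z\}$ has covolume $1$. Choose a shortest nonzero vector with $r=r(t)\ge0$, and call its length $1/\ell(t)$. Minkowski's theorem gives $\ell(t)>\frac12$.

Since $L$ is large, $r\ge1$. By minimality, $\gcd(a,r)=1$. Since $Lt\ge10$, we have $a\ne0$, and so $r\gtrsim1/T$. As $r\le L/\ell(t)$, it follows that $\ell(t)\lesssim M$.

Put $\mathfrak M_\lambda=\{t:\lambda\le\ell(t)<2\lambda\}$. On this set $r\le L/\lambda$ and $\langle rt\rangle\le1/(L\lambda)$. By (5.2), for each $r$,
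$$\mathbb P\big(t_1\in\mathfrak M_\lambda,\ r(t_1)=r\big)\lesssim1/(L\lambda).\tag{5.5}$$
Summing over $r$ gives the first claim.

The sequence $e^{\pi ian^2/r}$ has period $2r$. By the Gauss sum bound, its Fourier coefficients are $O(r^{-1/2})$. Hence
$$|\theta_t(x)|\lesssim r^{-1/2}\sum_{k\in\mathbb Z}\Big|\gamma_{t-a/r}\Big(x-\frac k{2r}\Big)\Big|.$$
Since $r|z-a/r|=1/(L\ell(t))$, for $t\in\mathfrak M_\lambda$ we obtain
$$|\theta_t(x)|\lesssim(L\lambda)^{1/2}\psi(rx),$$
where
$$\psi(x)=\sum_ke^{-\pi\lambda^2(x-k/2)^2}=\frac2\lambda\sum_ke^{-4\pi k^2/\lambda^2}e(2kx)\lesssim1.$$

Write $r_j=r(t_j)$ and $H_j=\max(r_1,r_j)/\gcd(r_1,r_j)$. On $\Omega_\lambda$, for each $j=2,3,4$,
$$|h|\lesssim\lambda^2\int_0^1\psi(r_1x)\psi(r_jx)\,dx=4\sum_{kr_1+k'r_j=0}e^{-4\pi(k^2+k'^2)/\lambda^2}\lesssim1+\frac\lambda{H_j}.$$
In particular $|h|\lesssim\lambda$.

For $\kappa$ above a large constant, $|h|>\kappa$ forces $H_j\lesssim\lambda/\kappa$ for $j=2,3,4$. Given $r_1$, this leaves $O((\lambda/\kappa)^2)$ choices for each $r_j$. By (5.5), the probability is
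$$\lesssim\frac L\lambda\Big(\frac\lambda\kappa\Big)^6(L\lambda)^{-4}=\lambda L^{-3}\kappa^{-6}.\qquad∎$$

## 6. Proof of Proposition 5

Parseval's identity, (F2) and Bessel's inequality give
$$\begin{aligned}\|K_f\|_2^2&=L^{1-d}\sum_{k\ge0}r_d(k)e^{-2\pi k/L^2}\Big|\int_T^{2T} f(t)e^{\pi ikt}dt\Big|^2\\&\lesssim L^{-1}\int_T^{2T}|f|^2\lesssim M^{-1}\,\mathbb P\big(f(t_1)\ne0\big).\end{aligned}\tag{6.1}$$

**Case I: $M\le L^{1/(d+1)}$ and $f=w_0$.** Here we sum the contribution of $h_0^d$ exactly. As in (5.1), and then by (4.2),
$$L^2\,\mathbb E[\Phi h_0^d]=L^{2-2d}\int_{\mathbb R^d}|G_T|^4\lesssim M^{-d-2}.$$
Considering $|h_1|\le2|h_0|$ and $|h_1|>2|h_0|$ separately, we see that
$$|h^d-h_0^d|\lesssim|h_0|^{d-1}|h_1|+W^d.$$
The first term on the right has expectation $O(L^{-2})$ by Lemma 6.

For the second term, (5.4) controls the event $W\le2C_0$. Since $M^3\le L$, the bound (5.3) applies to all $\kappa>C_0$. Together with $W\lesssim M$, it gives
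$$\mathbb E[W^d;\,W>2C_0]\lesssim M^{d-5}\,\mathbb E[W^5;\,W>2C_0]\lesssim M^{d-2}L^{-3}\le L^{-2}.$$
Thus $\|K_f\|_4^4\lesssim\log^3M$. Since $q<4$, interpolation with (6.1) gives $\|K_f\|_q\lesssim M^{-c}$.

**Case II: $M>L^{1/(d+1)}$.** Write $K_f=\sum_\lambda K_\lambda$, where $K_\lambda$ is defined using $f\mathbf 1_{\mathfrak M_\lambda}$. By (6.1) and Lemma 8,
$$\|K_\lambda\|_2^2\lesssim(M\lambda^2)^{-1}.\tag{6.2}$$
Since $\min(|h|,1)\le|h_0|+\min(W,1)$, Lemma 6 and (5.4) give
$$L^2\,\mathbb E\min(|h|,1)^d\lesssim LM^{-d-1}+\log^3M\lesssim\log^3M.$$
By (5.1) and Lemma 8,
$$\|K_\lambda\|_4^4\lesssim\log^3M+\frac\lambda L\sum_{\substack{1\le\kappa\lesssim\lambda\\ \kappa\text{ dyadic}}}\kappa^{d-6}.\tag{6.3}$$

If $d=5$ or $6$, the right side of (6.3) is $O(\log^3M)$, because $\lambda\lesssim M\lesssim L$. Interpolating with (6.2) and summing over $\lambda$ gives $\|K_f\|_q\lesssim M^{-c}$.

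If $d\ge7$, the right side of (6.3) is $O(\log^3M+\lambda^{d-5}/L)$. For $q=2d/(d-3)$, Hölder's inequality gives
$$\|K_\lambda\|_q^{2d}\le\big(\|K_\lambda\|_2^2\big)^{d-6}\big(\|K_\lambda\|_4^4\big)^3\lesssim\frac{\log^9M}{(M\lambda^2)^{d-6}}+\Big(\frac\lambda M\Big)^{d-6}\Big(\frac\lambda L\Big)^3.$$
Taking $2d$-th roots and summing over dyadic $\lambda$ with $\frac12\le\lambda\lesssim M$, we obtain
$$\|K_f\|_q\lesssim M^{-c}+(M/L)^{3/(2d)}.$$
This proves Proposition 5, and with it Theorems 4 and 1. ∎
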